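\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Tee}{\mathcal{T}}
\newcommand{\Vee}{\mathcal{V}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Mpath}{\mathcal{M}_{\mathrm{path}}}
\newcommand{\Mfin}{\mathcal{M}_{\mathrm{fin}}}
\newcommand{\lfp}{\mathsf{lfp}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\wup}{{\Uparrow}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\nsq}{\not\sqsubseteq}
\newcommand{\pre}{\vartriangleleft}
\newcommand{\GKP}{(\mathrm{GKP})}
\newcommand{\GKPS}{(\mathrm{GKP}_s)}
\newcommand{\GKPL}{(\mathrm{GKP}_l)}

\begin{document}
\title{The Generalized Kahn Principle without Atomic Steps:\\ Necessary and Sufficient Conditions}
\author{Claude}
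\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramsky proved that an abstract model of asynchronous networks satisfies the Generalized Kahn Principle if it is incremental and causally expressive, and he asked for a version of the theory for continuous computation. We give such a version, with conditions that are necessary as well as sufficient. Causality is defined topologically, in a way that agrees with Abramsky's definition on incremental models. Suppose that restriction of traces respects causality and that the value domains are $\omega$-continuous. Then the principle holds if and only if the model is causally expressive and admits no infinite causal regress. In particular, the converse of Abramsky's theorem holds for incremental models. We also construct a model satisfying the principle over arbitrary cpo's of values, in which the traces are maximal chains. In the model of all maximal chains, the principle holds on exactly those network graphs which have no backward ray.
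\end{abstract}

\section{Introduction}

A network of communicating processes has two natural descriptions. One collects the computations which every node is prepared to take part in. The other writes down an equation for each channel and takes the least solution. The \emph{Kahn Principle} \cite{Kah74} says that the two agree. Its truth depends on what is counted as a computation, and so there is a question to be settled:
\begin{center}
In which models of computation does the Kahn Principle hold?
\end{center}

Abramsky \cite{Abr90} made this question precise. He introduced an abstract notion of model, and generalized the principle to nodes which choose from a set of continuous functions. He then showed that two conditions on a model, \emph{incrementality} and \emph{causal expressiveness}, are together sufficient. His theory requires every computation to be a countable sequence of atomic steps. Without such steps, even his definition of what a node computes loses its causal content. He proposed the extension to continuous, for example probabilistic, computation as a problem for further work.

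We carry out this extension, and replace the sufficient conditions by a characterization. Incrementality turns out to do three separate jobs. It supplies a notion of causality; it ensures that a node and the whole network agree about causality; and it rules out infinite regress. The first job can be done by the Scott topology of any cpo. We retain the second as a hypothesis, called \emph{faithfulness}. The third is unnecessary for finite networks, and for arbitrary networks it is exactly what is needed to exclude spurious results.

Section~2 recalls the framework and the earlier work. Section~3 introduces the new definitions and examples, and treats the two halves of the principle in turn; the conclusions are collected in Theorems~\ref{main} and~\ref{paths}. Section~4 discusses the hypotheses that remain.

\section{Background}

Our reference for domain theory is \cite{AJ94}. A \emph{cpo} is a directed-complete poset with a least element $\bot$, and \emph{open} always means Scott-open. We write $\dn x$ and $\up x$ for the sets of elements below and above $x$. A continuous self-map $G$ of a cpo has the least fixpoint $\lfp(G)=\bigsqcup_k G^k(\bot)$. The axiom of choice is used freely.

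We write $b\ll x$ if every directed set with supremum above $x$ has a member above $b$, and put $\wup b=\{x\mid b\ll x\}$. An element $b$ is \emph{compact} if $b\ll b$. A cpo is \emph{$\omega$-continuous} if it has a countable \emph{basis} $B$: for each $x$, the set $\{b\in B\mid b\ll x\}$ is directed with supremum $x$. In that case each $\wup b$ is open, and an open set containing $x$ contains some $b\ll x$. The cpo is \emph{$\omega$-algebraic} if its compact elements form a countable basis. Then $x\ll y$ holds just when a compact element lies between $x$ and $y$.

We write $b\prec c$ if $b\sqsubset c$ and nothing lies strictly between them. A \emph{step} of $d$, written $[b,c]\sq d$, is a pair of compact elements with $b\prec c\sq d$. An $\omega$-algebraic cpo is \emph{incremental} if any two compact elements $b\sq c$ are joined by a finite sequence of steps. In such a cpo each $d$ has a \emph{covering sequence}, that is, a finite or infinite sequence $\bot=b_0\prec b_1\prec\cdots$ of compact elements with supremum $d$. It is obtained by refining a chain of compact elements, and can be made to include any given step of $d$. A strict continuous map $h$ between incremental cpo's is \emph{incremental} if:
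\begin{itemize}
\item whenever $[b,c]\sq d$, either $hb=hc$ or $[hb,hc]\sq hd$;
\item every step of $hd$ is the image of a step of $d$.
\end{itemize}

The following framework is that of \cite{Abr90}. A \emph{sort} is a set of channel names.

\begin{definition}
A \emph{model} $\Mod$ gives a cpo $\Vee_\alpha$ of \emph{values} for each channel $\alpha$, and a cpo $\Tee_S$ of \emph{traces} for each sort $S$. Put $\Vee_S=\prod_{\alpha\in S}\Vee_\alpha$, with projections $\pi_T:\Vee_S\to\Vee_T$ for $T\subseteq S$. The model also gives strict continuous maps $\mu:\Tee_S\to\Vee_S$ and $\rho_T:\Tee_S\to\Tee_T$. The \emph{restrictions} $\rho$ are functorial, and $\mu\rho_T=\pi_T\mu$. The model is \emph{incremental} if all its trace domains and restrictions are.
\end{definition}

We call $\mu t$ the value of $t$, and call any $u\sq t$ a \emph{prefix} of $t$.

Let $S=I\cup O$, and let $f:\Vee_I\to\Vee_O$ be continuous. As in \cite{Abr90}, $I$ and $O$ are not required to be disjoint, so a node may read its own output. In an incremental model, call $t\in\Tee_S$ a \emph{run} of $f$ if $\pi_O\mu t=f(\pi_I\mu t)$ and
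\begin{equation}
[u,v]\sq t\ \Longrightarrow\ \pi_O\mu v\sq f(\pi_I\mu u). \tag{A}
\end{equation}
Abramsky adapted these conditions from Misra \cite{Mis89}. A set of traces \emph{computes} a set $F$ of continuous functions if it consists of all the runs of members of $F$.

A \emph{wiring} is a family $(I_j,O_j)_{j\in J}$ of pairs of sorts, with $S_j=I_j\cup O_j$ and $S=\bigcup_jS_j$, such that each $\alpha\in S$ lies in exactly one $O_j$. That node $j$ is the \emph{producer} of $\alpha$. A \emph{network} on this wiring gives, for each $j$, a set $P_j\subseteq\Tee_{S_j}$ computing a set $F_j$ of continuous functions $\Vee_{I_j}\to\Vee_{O_j}$. Its behaviour is
\[P=\{t\in\Tee_S\mid \rho_{S_j}t\in P_j\text{ for all }j\}.\]
For $f\in\prod_jF_j$, define $G_f:\Vee_S\to\Vee_S$ by $\pi_{O_j}G_f=f_j\pi_{I_j}$. The \emph{Generalized Kahn Principle} is the equation
\[\GKP\qquad \mu(P)=\{\lfp(G_f)\mid f\in\textstyle\prod_jF_j\}.\]
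The inclusion $\subseteq$ is \emph{safety}, $\GKPS$, and the inclusion $\supseteq$ is \emph{liveness}, $\GKPL$. A model satisfies one of these if all its networks do.

Abramsky proved that incremental models satisfy $\GKPS$. He proved that they also satisfy $\GKPL$ if every $\Vee_S$ is $\omega$-algebraic and the following form of causal expressiveness holds.
\begin{quote}
(E) For each chain $(b_k)_{k\in\omega}$ of compact elements of $\Vee_S$, with supremum $d$, there is a trace $t$ of value $d$ with this property. If $b,c\sq d$ are compact, and $b\sq b_k$ and $c\nsq b_k$ for some $k$, then along every covering sequence for $t$ the values enter $\up b$ strictly before they enter $\up c$.
\end{quote}
He verified these hypotheses for linear and for partially ordered traces over countable event structures.

The other work we know of concerns particular kinds of model. Lynch and Stark \cite{LS89} prove the principle for input/output automata. Russell \cite{Rus90} and Stark \cite{Sta90} extend it to classes of indeterminate dataflow networks. Yates \cite{Yat93} proves a real-time version by metric methods; it allows non-monotone nodes, which we do not treat. Fixpoint semantics for timed networks are given in \cite{LL07,BM11}. Matt et al.\ \cite{MMP18} work over general cpo's, but take the least fixpoint as the definition of feedback. As far as we know, Abramsky's theorem has remained the most general statement about abstract trace models. We improve on it in three ways.
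\begin{itemize}
\item Trace domains may be arbitrary cpo's. Value domains may be arbitrary cpo's in the criterion for safety, and $\omega$-continuous cpo's in the criterion for liveness.
\item Both criteria are necessary and sufficient. This is new even for incremental models.
\item We obtain concrete models of $\GKP$ over all cpo's of values and for networks of any cardinality. Some of these models contain no atomic steps at all.
\end{itemize}

\section{Results}

\subsection{Models}

Fix a model. An open set of values is a property which, once observed, remains true. We need to say that one such property is observed before another.

\begin{definition}
Let $t\in\Tee_S$, and let $W,U\subseteq\Vee_S$ be open, with $\bot\notin U$. Put
\[B(v,U)=\{u\sq v\mid\mu u\notin U\}.\]
We say that $W$ \emph{precedes} $U$ in $t$, and write $W\pre_tU$, if for every $v\sq t$ with $\mu v\in U$, the traces with value in $W$ are dense in $B(v,U)$. Explicitly, every open $Q\subseteq\Tee_S$ which meets $B(v,U)$ contains some $w\in B(v,U)$ with $\mu w\in W$.
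\end{definition}

Thus, on the way to $U$, it is always still possible to see $W$ first. This is a topological relative of the assumption/guarantee connective of Abadi and Lamport \cite{AL95}, under which a guarantee must outlast its assumption by one step. Abadi and Merz \cite{AM95} gave an abstract treatment of that connective and of its use in circular reasoning.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $W\pre_tU$, $v\sq t$ and $\mu v\in U$, then some $w\sq v$ has $\mu w\in W\setminus U$. In particular $\mu v\in W$.
\item[(b)] If $W\pre_tU$, and $W'\supseteq W$ and $U'\subseteq U$ are open, then $W'\pre_tU'$.
\item[(c)] If $\dn t$ is a chain, then $W\pre_tU$ iff either $\mu t\notin U$ or some $w\sq t$ has $\mu w\in W\setminus U$.
\item[(d)] If $\Tee_S$ is incremental, then $W\pre_tU$ iff $\mu v\in U$ implies $\mu u\in W$ for every step $[u,v]\sq t$.
\end{enumerate}
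\end{lemma}

\begin{proof}
(a) Take $Q=\Tee_S$. Since $\mu$ is strict, $\bot\in B(v,U)$.

(b) Let $v\sq t$ with $\mu v\in U'$, and let $Q$ be an open set containing some $u\in B(v,U')$. If $\mu u\in U$, then $\mu u\in W$ by (a), and we take $w=u$. Otherwise $Q$ meets $B(v,U)\subseteq B(v,U')$, and the hypothesis supplies $w$.

(c) One direction is (a). For the other, the condition is vacuous if $\mu t\notin U$, so suppose that $w$ is given. If $v\sq t$ and $\mu v\in U$, then $w\sq v$, because $v\sq w$ is impossible. Given $u\in Q\cap B(v,U)$, the larger of $u$ and $w$ lies in $Q\cap B(v,U)$ and has value in $W$.

(d) Suppose $W\pre_tU$, $[u,v]\sq t$ and $\mu v\in U$. If $\mu u\in U$, apply (a). If not, the open set $\up u$ meets $B(v,U)$ in the single point $u$, so $\mu u\in W$.

Conversely, let $v\sq t$ with $\mu v\in U$, and let the open set $Q$ meet $B(v,U)$. By algebraicity there are compact $u\sq v'\sq v$ with $u\in Q\cap B(v,U)$ and $\mu v'\in U$. Join $u$ to $v'$ by finitely many steps. The last term whose value is outside $U$ lies in $Q\cap B(v,U)$, and by hypothesis its value is in $W$.
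\end{proof}

\begin{definition}\label{run}
Let $S=I\cup O$, and let $f:\Vee_I\to\Vee_O$ be continuous. A trace $t\in\Tee_S$ is a \emph{run} of $f$ if:
\begin{enumerate}
\item[(1)] $\pi_O\mu t=f(\pi_I\mu t)$;
\item[(2)] $(f\pi_I)^{-1}U\pre_t\pi_O^{-1}U$ for every open $U\subseteq\Vee_O$ with $\bot\notin U$.
\end{enumerate}
\end{definition}

Condition (2) says that each observation of the output is preceded by input which justifies it. With this notion of run, the definitions of network and of $\GKP$ apply in every model.

\begin{definition}
A model is \emph{faithful} if, for all $T\subseteq S$, all $t\in\Tee_S$ and all open $W,U\subseteq\Vee_T$ with $\bot\notin U$,
\[W\pre_{\rho_Tt}U\iff\pi_T^{-1}W\pre_t\pi_T^{-1}U.\]
It is \emph{linear} if every $\dn t$ is a chain and every $\rho_T$ maps $\dn t$ onto $\dn\rho_Tt$.
\end{definition}

Faithfulness says that hiding some channels does not change the order of observations on the others. The next result shows that our setting contains Abramsky's, with the same meaning for $\GKP$.

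\begin{proposition}\label{conservative}
Linear models and incremental models are faithful. In an incremental model, condition (2) of Definition~\ref{run} is equivalent to {\rm(A)}.
\end{proposition}

\begin{proof}
For linear models, apply Lemma~\ref{basic}(c) to $t$ and to $\rho_Tt$.

For incremental models we use Lemma~\ref{basic}(d). Suppose $W\pre_{\rho_Tt}U$, and let $[u,v]\sq t$ with $\mu\rho_Tv\in U$. If $[\rho_Tu,\rho_Tv]$ is a step of $\rho_Tt$, then $\mu\rho_Tu\in W$. Otherwise $\rho_Tu=\rho_Tv$, and the same follows from Lemma~\ref{basic}(a). The reverse implication holds because every step of $\rho_Tt$ is the image of a step of $t$.

Finally, (2) now says that for each step $[u,v]\sq t$, every open set containing $\pi_O\mu v$ contains $f(\pi_I\mu u)$. This is (A).
\end{proof}

Given a wiring and functions $f=(f_j)$, let $R_f$ be the set of $t\in\Tee_S$ such that each $\rho_{S_j}t$ is a run of $f_j$. The behaviour of a network is the union of the $R_f$ over $f\in\prod_jF_j$, so we may consider one $f$ at a time. In a faithful model, $t\in R_f$ if and only if $\mu t=G_f(\mu t)$ and
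\begin{equation}
(f_j\pi_{I_j})^{-1}U\pre_t\pi_{O_j}^{-1}U
\quad\text{for all $j$ and all open $U\subseteq\Vee_{O_j}$ with $\bot\notin U$.}\tag{R}
\end{equation}
Here the projections have domain $\Vee_S$.

\subsubsection*{Examples}

(1) \emph{Paths.} Choose any cpo's $\Vee_\alpha$. A \emph{path to} $d\in\Vee_S$ is a maximal chain in $\dn d$. It contains $\bot$ and $d$, and every chain in $\dn d$ extends to one. Let $\Tee_S$ be the set of paths in $\Vee_S$, ordered by inclusion. Let $\mu t$ be the greatest element of $t$, and let $\rho_Tt=\{\pi_Tx\mid x\in t\}$. We call this structure $\Mpath$.

A path $t$ is \emph{finitary} if for each $c\in t$ other than $\mu t$, there is $c'\in t$ with $c\sqsubset c'$ which differs from $c$ on only finitely many channels. Over a finite sort every path is finitary. Keeping only the finitary paths gives a structure $\Mfin$.

\begin{proposition}\label{pathmodel}
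$\Mpath$ and $\Mfin$ are linear models. A finitary path has the same prefixes in both.
\end{proposition}

\begin{proof}
The supremum of a non-empty subset of a path $t$ is comparable with every element of $t$. Hence $t$ is closed under such suprema. For $c\in t$, the set $t\cap\dn c$ is a path to $c$, and by maximality every path contained in $t$ has this form. Thus $\dn t$ is a chain isomorphic to $t$.

Let $(t_i)$ be a directed family of paths, and put $d=\bigsqcup_i\mu t_i$ and $t=\{d\}\cup\bigcup_it_i$. Suppose $z\sq d$ is comparable with all of the chain $t$. Either $z\sq\mu t_i$ for some $i$, and then $z\in t_i$, or $z$ is above every $\mu t_i$, and then $z=d$. So $t$ is a path. Any path containing every $t_i$ contains $d$, so $t=\bigsqcup_it_i$. Hence $\Tee_S$ is a cpo with least element $\{\bot\}$, and $\mu$ is strict and continuous.

To see that $\rho_Tt$ is a path, let $z\sq\pi_T\mu t$ be comparable with all its elements. Let $a$ be the greatest element of $t$ with $\pi_Ta\sq z$. Obtain $a'$ from $a$ by replacing its $T$-components by $z$, so that $a\sq a'\sq\mu t$. If $x\in t$ and $a\sqsubset x$, then $z\sq\pi_Tx$, and so $a'\sq x$. By maximality $a'\in t$, and hence $z\in\rho_Tt$. The formula for suprema shows that $\rho_T$ is continuous. Strictness, functoriality and $\mu\rho_T=\pi_T\mu$ are immediate. For $c\in t$, the prefix of $\rho_Tt$ with value $\pi_Tc$ is $\rho_T(t\cap\dn c)$. So $\Mpath$ is a linear model.

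It remains to show that finitary paths are closed under prefixes, directed suprema and restriction. For the prefix $t\cap\dn e$, replace a witness $c'$ by the smaller of $c'$ and $e$. In a directed supremum, a non-greatest element is already a non-greatest element of some $t_i$. For a non-greatest $z\in\rho_Tt$, take the greatest $c\in t$ with $\pi_Tc=z$. If $c'$ is a witness for $c$, then $\pi_Tc'$ is a witness for $z$.
\end{proof}

Over event domains, a covering sequence together with its supremum is a finitary path. So Abramsky's linear traces occur in $\Mfin$.

At the other extreme, let each $\Vee_\alpha$ be $[0,1]$, or a probabilistic powerdomain \cite{JP89}. If $x\sqsubset y$, then $\frac12(x+y)$ lies strictly between them. Hence paths are densely ordered, and there are no steps. Condition (A) is then vacuous, and using it would allow an identity node wired to itself to produce any value. With Definition~\ref{run}, we shall see that $\GKP$ holds in $\Mfin$.

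\medskip\noindent
(2) \emph{Flows in real time.} Take countably many channels, with $\Vee_\alpha=[0,\infty]$. Each $\Vee_S$ is then $\omega$-continuous. A trace is a map $x:[0,\tau]\to\Vee_S$, where $0\le\tau\le\infty$ and $x(0)=0$, whose components are non-decreasing and $1$-Lipschitz at finite times. If $\tau=\infty$, we require $x(\infty)$ to be the supremum of the earlier values. Order traces by extension, and put $\mu x=x(\tau)$ and $\rho_Tx=\pi_T\circ x$. Directed suprema are unions, completed by the limit at the endpoint. This is a linear model, in which channels carry a fluid at a bounded rate.

\subsection{Safety}

For $d\in\Vee_S$ and $T\subseteq S$, put
\[N_T(d)=\{x\in\Vee_S\mid\pi_Tx\nsq\pi_Td\}.\]
This set is open and does not contain $\bot$. We write $N_\alpha(d)$ when $T=\{\alpha\}$, and $N(d)$ when $T=S$. Note that $N_T(d)=\bigcup_{\alpha\in T}N_\alpha(d)$.

\begin{definition}
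A trace $t\in\Tee_S$ is a \emph{regress} if there is $d\sqsubset\mu t$ such that $N(d)\pre_tN_\alpha(d)$ for every $\alpha\in S$. A model is \emph{grounded} if it contains no regress.

A \emph{backward ray} in a wiring is an infinite sequence of distinct nodes $j_0,j_1,\dots$ with $I_{j_n}\cap O_{j_{n+1}}\neq\varnothing$ for all $n$.
\end{definition}

In a regress the bound $d$ is broken, but each channel breaks it only after another has done so. Observe that a wiring without a backward ray may contain any number of cycles.

\begin{proposition}\label{grounded}
Every incremental model is grounded, and so is $\Mfin$.
\end{proposition}

\begin{proof}
Let $d\sqsubset\mu t$. In an incremental model, a covering sequence for $t$ has a step $[u,v]$ with $\mu u\sq d$ and $\mu v\nsq d$. Choose $\alpha$ with $\mu v\in N_\alpha(d)$. By Lemma~\ref{basic}(d), $N(d)$ does not precede $N_\alpha(d)$.

In $\Mfin$, let $c$ be the greatest element of $t\cap\dn d$. Choose $c'\sqsupset c$ in $t$ differing from $c$ on finitely many channels. The sets $X_\alpha=t\cap\dn c'\cap N_\alpha(d)$ are upper subsets of the chain $t\cap\dn c'$. Only finitely many are non-empty, and at least one is, since $c'\nsq d$. So one of them, $X_\alpha$, contains all the others. The trace $t\cap\dn c'$ then has value in $N_\alpha(d)$, but has no prefix with value in $N(d)\setminus N_\alpha(d)$. By Lemma~\ref{basic}(a), $N(d)$ does not precede $N_\alpha(d)$.
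\end{proof}

\begin{theorem}\label{safety}
Let $\Mod$ be a faithful model.
\begin{enumerate}
\item[(a)] Every network without a backward ray satisfies $\GKPS$.
\item[(b)] $\Mod$ satisfies $\GKPS$ if and only if it is grounded.
\end{enumerate}
\end{theorem}

Both parts rest on the fact that a node can overshoot the least fixpoint only after its input has done so.

\begin{lemma}\label{blame}
In a faithful model, let $t\in R_f$ and $d=\lfp(G_f)$. Then $d\sq\mu t$, and $N_{I_j}(d)\pre_tN_{O_j}(d)$ for every $j$.
\end{lemma}

\begin{proof}
The first claim holds because $\mu t$ is a fixpoint of $G_f$. For the second, apply (R) to $U=\{y\mid y\nsq\pi_{O_j}d\}$. If $\pi_{I_j}x\sq\pi_{I_j}d$, then $f_j(\pi_{I_j}x)\sq f_j(\pi_{I_j}d)=\pi_{O_j}d$. Hence $(f_j\pi_{I_j})^{-1}U\subseteq N_{I_j}(d)$, and Lemma~\ref{basic}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{safety}]
Suppose that safety fails for a network. Then for some $f$ there is $t\in R_f$ with $d=\lfp(G_f)\sqsubset\mu t$.

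We first construct a backward ray. Put $v_0=t$, and choose $j_0$ with $\mu v_0\in N_{O_{j_0}}(d)$. Given $v_n\sq t$ with $\mu v_n\in N_{O_{j_n}}(d)$, Lemmas~\ref{blame} and~\ref{basic}(a) give $v_{n+1}\sq v_n$ with
\[\mu v_{n+1}\in N_{I_{j_n}}(d)\setminus N_{O_{j_n}}(d).\]
Choose $\alpha\in I_{j_n}$ with $\mu v_{n+1}\in N_\alpha(d)$, and let $j_{n+1}$ be its producer. For $m>n$ we have $v_m\sq v_{n+1}$, so $\mu v_m\notin N_{O_{j_n}}(d)$, and therefore $j_m\ne j_n$. This proves (a).

Next, Lemmas~\ref{blame} and~\ref{basic}(b) give $N(d)\pre_tN_\alpha(d)$ for every $\alpha\in S$. So $t$ is a regress, and the model is not grounded.

For the remaining direction of (b), let $t\in\Tee_S$ be any regress, with witness $d$. Form a network with one node for each $\alpha\in S$, having inputs $S$, output $\{\alpha\}$, and the single function
\[f_\alpha(x)=\begin{cases}\pi_\alpha\mu t&\text{if }x\in N(d),\\ \pi_\alpha d&\text{otherwise.}\end{cases}\]
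This is continuous, because $N(d)$ is open and $d\sq\mu t$. We have $\lfp(G_f)=d$ and $G_f(\mu t)=\mu t$.

To check (R), let $U\subseteq\Vee_\alpha$ be open with $\bot\notin U$. If $\pi_\alpha\mu t\notin U$, the condition is vacuous. If $\pi_\alpha d\in U$, then $f_\alpha^{-1}U=\Vee_S$, and it is trivial. In the remaining case $f_\alpha^{-1}U=N(d)$ and $\pi_\alpha^{-1}U\subseteq N_\alpha(d)$, so it follows from Lemma~\ref{basic}(b). Thus $t\in R_f$ although $\mu t\neq\lfp(G_f)$.
\end{proof}

\subsection{Liveness}

Say that $t\in\Tee_S$ \emph{realizes} a continuous map $G:\Vee_S\to\Vee_S$ if $\mu t=\lfp(G)$ and $G^{-1}U\pre_tU$ for every open $U$ with $\bot\notin U$. Unlike safety, liveness can be tested on networks with a single node.

\begin{lemma}\label{onenode}
For a faithful model, the following are equivalent: $\GKPL$ holds; $\GKPL$ holds for networks with one node; every continuous self-map of every $\Vee_S$ is realized.
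\end{lemma}

\begin{proof}
For the single node with $I=O=S$ computing $\{G\}$, liveness says exactly that $G$ is realized. Now take any wiring and any $f$, and let $t$ realize $G_f$. Since $G_f^{-1}\pi_{O_j}^{-1}U=(f_j\pi_{I_j})^{-1}U$, condition (R) holds. Hence $t\in R_f$ and $\mu t=\lfp(G_f)$.
\end{proof}

\begin{proposition}\label{pathlive}
$\Mpath$ and $\Mfin$ satisfy $\GKPL$.
\end{proposition}

\begin{proof}
We realize a given $G$ by a finitary path. Put $d_k=G^k(\bot)$ and $d=\lfp(G)$, and well-order $S$ as $(\alpha_\eta)_{\eta<\lambda}$. For $\xi\le\lambda$, let $d_{k,\xi}$ agree with $d_{k+1}$ on the channels $\alpha_\eta$ with $\eta<\xi$, and with $d_k$ elsewhere. These elements form a chain, with $d_{k,0}=d_k$ and $d_{k,\lambda}=d_{k+1}$. Extend it to a path $t$ to $d$.

Let $c\in t$ with $c\ne d$. Take the least $k$ with $d_{k+1}\nsq c$, and then the least $\xi$ with $d_{k,\xi}\nsq c$. This $\xi$ is not zero. Nor is it a limit, since at a limit $d_{k,\xi}$ is the supremum of its predecessors. So $\xi=\eta+1$ and $d_{k,\eta}\sq c\sqsubset d_{k,\eta+1}$. Hence $c$ and $d_{k,\eta+1}$ differ only at $\alpha_\eta$, and $t$ is finitary.

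If $U$ is open, $\bot\notin U$ and $d\in U$, there is $k$ with $d_k\notin U$ and $d_{k+1}\in U$. The prefix $t\cap\dn d_k$ has value in $G^{-1}U\setminus U$. By Lemma~\ref{basic}(c), $t$ realizes $G$ in both models.
\end{proof}

In general no trace need pass through the iterates $G^k(\bot)$. In the flow model, for instance, an infinite value is reached only when the computation is over. We now give a criterion which covers such models and does not mention functions.

\begin{definition}
A model in which every $\Vee_S$ is $\omega$-continuous is \emph{causally expressive} if, for every sequence $\bot=c_0\ll c_1\ll c_2\ll\cdots$ in any $\Vee_S$, there is $t\in\Tee_S$ with
\[\mu t=\bigsqcup_kc_k\qquad\text{and}\qquad\wup c_k\pre_tN(c_{k+1})\ \text{ for all }k.\]
\end{definition}

That is, $c_k$ is observed before the bound $c_{k+1}$ is broken. The use of Abramsky's term is justified by the following result.

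\begin{proposition}\label{sameCE}
An incremental model in which every $\Vee_S$ is $\omega$-algebraic is causally expressive if and only if it satisfies {\rm(E)}. The flow model is causally expressive.
\end{proposition}

\begin{proof}
Assume (E), and let $(c_k)$ be given. Choose compact $b_k$ with $c_k\sq b_k\sq c_{k+1}$, and let $t$ be the trace which (E) provides for $(b_k)$. Suppose $[u,v]\sq t$ and $\mu v\nsq c_{k+1}$. Then some compact $c\sq\mu v$ has $c\nsq b_k$. Applying (E) to $b_k$, $c$ and a covering sequence through $[u,v]$ gives $b_k\sq\mu u$. Hence $c_k\ll\mu u$, as Lemma~\ref{basic}(d) requires.

Conversely, given a compact chain $(b_k)$, apply causal expressiveness to $\bot,b_0,b_0,b_1,b_1,\dots$. We obtain $t$ with the right value and with $\up b_k\pre_tN(b_k)$ for all $k$. Let $b,c,k$ be as in (E). In a covering sequence for $t$, let $[u,v]$ be the step at which the values enter $\up c$. Then $\mu v\in N(b_k)$, so $b\sq b_k\sq\mu u$ by Lemma~\ref{basic}(d).

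In the flow model, $c_k\ll c_{k+1}$ forces $c_k$ to have finitely many non-zero components, all finite. So we can move linearly from each $c_k$ to $c_{k+1}$ within the rate bound, taking a finite time of at least $1$. The prefix with value $c_{k+1}$ is the witness required by Lemma~\ref{basic}(c).
\end{proof}

The next lemma is due to Jung in the $\omega$-algebraic case. It appears in \cite{Abr90}, where its validity for $\omega$-continuous cpo's is also noted. We include a short proof.

\begin{lemma}[Jung]\label{jung}
Let $G$ be a continuous self-map of an $\omega$-continuous cpo. There is a sequence $(b_n)$ with $b_0=\bot$, $b_n\ll b_{n+1}\ll G(b_n)$ for all $n$, and $\bigsqcup_nb_n=\lfp(G)$.
\end{lemma}

\begin{proof}
Put $d=\lfp(G)$. Call $b$ \emph{good} if $b\ll G(b)$ and $b\sq d$, and write $b\to b'$ if $b\ll b'\ll G(b)$. Then $\bot$ is good, and if $b$ is good and $b\to b'$, then $b'$ is good.

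We claim that if $b$ is good, $U$ is open and $G^n(b)\in U$, then a sequence of $n$ arrows leads from $b$ into $U$. This is trivial for $n=0$. For $n>0$, the open set $\wup b\cap(G^{n-1})^{-1}U$ contains $G(b)$, and therefore contains some $b'\ll G(b)$. Then $b\to b'$, and the induction hypothesis applies to $b'$.

List the basis elements $e\ll d$ as $e_0,e_1,\dots$, allowing repetitions. For any good $b$ and any $i$, we have $G^n(b)\in\wup e_i$ for some $n\ge1$, since $G^n(b)\sqsupseteq G^n(\bot)$. Starting at $\bot$, use the claim to enter $\wup e_0,\wup e_1,\dots$ in turn. The resulting infinite sequence has supremum $d$.
\end{proof}

\begin{theorem}\label{liveness}
A faithful model in which every $\Vee_S$ is $\omega$-continuous satisfies $\GKPL$ if and only if it is causally expressive.
\end{theorem}

\begin{proof}
We use Lemma~\ref{onenode}. Suppose that the model is causally expressive, and let $G:\Vee_S\to\Vee_S$ be continuous. Following Abramsky's strategy, take $(b_n)$ from Lemma~\ref{jung}. Put $a_0=\bot$. For $n\ge1$, the open set $\wup b_{n-1}\cap G^{-1}(\wup b_{n+1})$ contains $b_n$, and so contains some $a_n\ll b_n$. Thus
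\[a_0\ll b_0\ll a_1\ll b_1\ll\cdots\qquad\text{and}\qquad b_{n+1}\sq G(a_n)\ \text{ for all }n\ge0.\]
Causal expressiveness gives $t$ with $\mu t=\lfp(G)$ and $\wup a_n\pre_tN(b_n)$ for all $n$.

Let $U$ be open with $\bot\notin U$. If $\mu t\notin U$, then $G^{-1}U\pre_tU$ holds vacuously. Otherwise choose $n$ with $b_n\notin U$ and $b_{n+1}\in U$. Then $U\subseteq N(b_n)$ and $\wup a_n\subseteq G^{-1}U$, so $G^{-1}U\pre_tU$ by Lemma~\ref{basic}(b). Hence $t$ realizes $G$.

Conversely, assume $\GKPL$, and let $\bot=c_0\ll c_1\ll\cdots$ have supremum $d$. Define
\[H(x)=\bigsqcup\{c_{m+2}\mid c_m\ll x\}.\]
The set on the right is a non-empty chain, and $H$ is continuous because each $\wup c_m$ is open. We have $H(x)\sq d$ for all $x$, while $c_2\sq H(\bot)$ and $c_{m+2}\sq H(c_{m+1})$. Therefore $\lfp(H)=d$. Let $t$ realize $H$.

If $H(x)\nsq c_{k+1}$, then $c_m\ll x$ for some $m\ge k$, and so $c_k\ll x$. Thus $H^{-1}N(c_{k+1})\subseteq\wup c_k$. Lemma~\ref{basic}(b) gives $\wup c_k\pre_tN(c_{k+1})$, as required.
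\end{proof}

We can now state the characterization. It follows from Theorems~\ref{safety} and~\ref{liveness}, Lemma~\ref{onenode}, and Propositions~\ref{conservative}, \ref{grounded} and~\ref{sameCE}.

\begin{theorem}\label{main}
Let $\Mod$ be a faithful model in which every $\Vee_S$ is $\omega$-continuous.
\begin{enumerate}
\item[(a)] $\Mod$ satisfies $\GKP$ if and only if it is grounded and causally expressive.
\item[(b)] The following are equivalent: $\Mod$ is causally expressive; $\GKP$ holds for all networks with finitely many nodes; $\GKP$ holds for all networks without a backward ray.
\end{enumerate}
In particular, an incremental model in which every $\Vee_S$ is $\omega$-algebraic satisfies $\GKP$ if and only if it satisfies {\rm(E)}.
\end{theorem}

The ``if'' half of the last sentence is Abramsky's theorem. Part (b) applies, for example, to the flow model. For the path models, no countability or continuity assumption on the values is needed.

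\begin{theorem}\label{paths}
Let the $\Vee_\alpha$ be arbitrary cpo's.
\begin{enumerate}
\item[(a)] $\Mfin$ satisfies $\GKP$.
\item[(b)] Suppose that each $\Vee_\alpha$ has at least two elements. Then $\GKP$ holds in $\Mpath$ for all networks on a given wiring if and only if the wiring has no backward ray.
\end{enumerate}
\end{theorem}

\begin{proof}
Both models are faithful, by Propositions~\ref{conservative} and~\ref{pathmodel}. Part (a) and the ``if'' half of (b) follow from Propositions~\ref{grounded} and~\ref{pathlive} and Theorem~\ref{safety}.

Suppose that $(j_n)$ is a backward ray. Choose $\alpha_n\in I_{j_n}\cap O_{j_{n+1}}$, and $e_n\ne\bot$ in $\Vee_{\alpha_n}$. The $\alpha_n$ have distinct producers, and so are distinct. Let node $j_{n+1}$ output $e_n$ on $\alpha_n$ if its input on $\alpha_{n+1}$ is not $\bot$, and output $\bot$ there otherwise. Let all other outputs in the network be $\bot$. These functions are continuous, and $\lfp(G_f)=\bot$.

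Let $x_n\in\Vee_S$ have component $e_m$ at $\alpha_m$ for all $m\ge n$, and $\bot$ elsewhere. Extend the chain $x_0\sqsupset x_1\sqsupset\cdots$ to a path $t$ to $x_0$. We have $G_f(x_0)=x_0$. For $j=j_{n+1}$,
\[\pi_{O_j}x_{n+1}=\bot\qquad\text{and}\qquad f_j(\pi_{I_j}x_{n+1})=\pi_{O_j}x_0.\]
So by Lemma~\ref{basic}(c), the prefix with value $x_{n+1}$ witnesses (R) at $j$. At every other node $\pi_{O_j}x_0=\bot$, and (R) is vacuous. Thus $t\in R_f$ although $\mu t\ne\bot$.
\end{proof}

\section{Concluding Remarks}

The failure on backward rays cannot be repaired by changing the definition of a run. Take $\Mpath$ with every $\Vee_\alpha=\{0\sqsubset1\}$, and consider nodes copying $\alpha_{n+1}$ to $\alpha_n$, for $n\in\omega$. Suppose only that each of these obeys the Kahn Principle when fed by a constant node. Then each must admit a path to $(1,1)$, which amounts to an ordering of its two channels. These orderings contain no cycle, so they extend to a linear order of all the $\alpha_n$. The initial segments of this order form a path which every node accepts. Its value is $1$ everywhere, whereas the least fixpoint is $0$ everywhere.

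Faithfulness cannot simply be omitted. Take three two-valued channels $\alpha,\beta,\gamma$. Let the traces be repetition-free words under the prefix order, with value $1$ on the letters that occur, and let restriction delete letters. At the full sort, add one trace $z$, comparable only with itself and the empty word. Give it the value $(1,1,1)$ and the restrictions $\alpha\beta$, $\beta\gamma$ and $\gamma\alpha$ to the three pairs. A ring of three copying nodes accepts $z$, so safety fails for a finite network.

Nor can countability be omitted from Theorem~\ref{liveness}. With uncountably many two-valued channels, the repetition-free words of length at most $\omega$ form a linear model. It meets the condition on sequences $(c_k)$, since each $c_k$ is a finite set of channels. But no trace of uncountable sort has the top value, so the constant map at that value is not realized. Lemma~\ref{onenode} still characterizes liveness for such value domains, but we do not have a criterion for them that avoids mentioning functions.

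Finally, our examples without atomic steps are all linear. It would be interesting to construct a partially ordered counterpart of $\Mfin$ over arbitrary cpo's. The questions of full abstraction raised in \cite{Abr90} also remain to be studied in this setting.

\end{document}
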